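\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\vp}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\p}{\partial}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Complex singularities of solutions for nonlinear wave equations
and other evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to the theorems on persistence of analyticity. Consider a
defocusing polynomial wave equation, or an NLS equation of either sign, on a
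torus of any dimension. If the complex singularities of a solution keep away
from the real domain, then the solution is global and bounded in a complex
strip. Nothing is assumed about the size of its holomorphic extension. Thus
blow-up, as well as any unbounded growth of Sobolev norms, forces singularities
to come arbitrarily close to the real domain. For wave equations this follows
from an a priori estimate valid for a large class of scalar quasilinear
equations. As an application we show that every nonzero localised analytic
solution of $u_{tt}-u_{xx}+u^p=0$ on the line, with $p\ge3$ odd, loses its
analyticity in infinite time at a polynomial rate.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}\label{s0}

Consider the nonlinear wave equation
\begin{equation}\label{W}
\Box u+f(u)=0,\qquad \Box=\p_t^2-\Delta,\quad \dim x=d,
\end{equation}
where $u$ is real and $f$ is a real polynomial of odd degree $p\ge3$ with
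positive leading coefficient, and the nonlinear Schr\"odinger equation
\begin{equation}\label{S}
iu_t+\Delta u=\sigma|u|^{2k}u,\qquad \sigma=\pm1,\quad k=1,2,\dots
\end{equation}
Let $S_\rho=\{z=x+iy\in\C^d:|y|<\rho\}$. The \emph{radius of analyticity}
$r(t)\in[0,\infty]$ of a solution is the supremum of those $\rho$ for which its
Cauchy data at time $t$ extend holomorphically to $S_\rho$. The data are
$(u,u_t)$ for \eqref{W} and $u$ for \eqref{S}. No bound on the extension is
required, so $r(t)$ is the distance from $\R^d$ to the complex singularities.

Much is known about $r(t)$ from below. By the theorems of Alinhac and M\'etivier
\cite{AM} and of Kuksin and Nadirashvili \cite{KN}, a periodic solution with
analytic data has $r(t)>0$ during its whole classical life-span $[0,T)$. For the
Euler equation this is due to Bardos and Benachour \cite{BB}. Many works give
explicit lower bounds which decay in time, e.g.\ \cite{KM,GT,CDN,dSC,BC}. Two
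questions are left open by these results.

The first is whether the complex singularities have to approach $\R^d$ when the
real solution blows up or develops small scales. The analyticity strip method of
Sulem, Sulem and Frisch \cite{SSF} rests on this principle. For blow-up it is
often quoted as a consequence of the persistence theorems, see \cite{FMB,BuB}.
But the time of existence in the Cauchy--Kowalewski theorem depends on the size
of the extension as well as on the width of the strip. So what follows from it
is only that the analytic \emph{norms} blow up. The distinction matters: the
solution $\sqrt2/(T-t)$ of $\Box u=u^3$ has $r(t)\equiv\infty$.

The second question is whether $r(t)$ really decays for global solutions. Decay
is known for shear flows of an ideal fluid \cite{BT} and for some model
hyperbolic equations \cite{CDN}. We know of no earlier example for \eqref{W}.

Our first theorem answers the first question for \eqref{W} and \eqref{S} on a
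flat torus $\T^d$, with no restriction on the dimension or on the degree.

\begin{theorem}\label{t01}
Let $u$ be a smooth solution of \eqref{W} or \eqref{S} on $\T^d$, let $[0,T)$ be
its maximal interval of existence, and let $r_*=\liminf_{t\to T}r(t)$.

i) If $r_*>0$, then $T=\infty$ and
$$
\limsup_{t\to\infty}\ \sup_{z\in S_\rho}|u(t,z)|<\infty
\qquad\text{for each }\ 0<\rho<r_* .
$$
In particular, $r_*=0$ if $u$ blows up or if some Sobolev norm of $u$ is
unbounded.

ii) For equation \eqref{W}, if $r(t)=\infty$ on an interval of time, then $u$
does not depend on $x$.
\end{theorem}

Assertion i) is not a general fact about evolution equations. For example,
$\sin(x_1-t\sin x_2)$ is an entire solution of a linear transport equation, and
its Sobolev norms of positive order are unbounded. The theorem is an effect of
the nonlinearity, in the spirit of the theorems of Schottky and Picard.

Our second theorem answers the second question on the line. There the radius
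decays for all nonzero localised solutions, including small ones.

\begin{theorem}\label{t02}
Let $p\ge3$ be odd, and let $u\not\equiv0$ be a real $C^2$-solution of
\begin{equation}\label{L}
u_{tt}-u_{xx}+u^p=0,\qquad t\ge0,\ x\in\R,
\end{equation}
such that $\int(1+|x|)(u_t^2+u_x^2+u^{p+1})\,dx<\infty$ at $t=0$.

i) For each $\e>0$ and all sufficiently large $t$,
$$
\inf_{t-1\le\tau\le t}r(\tau)\le t^{-\gamma+\e},\qquad
\gamma=\frac{p-1}{(p+1)^2}.
$$

ii) If the initial data are holomorphic and bounded in a strip, then
$r(t)\ge c/(1+t)$ for some $c>0$.
\end{theorem}

For the cubic equation $\gamma=1/8$. In contrast, on $\R^3$ with $p=3,5$ and on
$\R^2$ with $p\ge5$ the radius stays bounded below (Proposition~\ref{p32}).

The results on wave equations rest on Theorem~\ref{t1}, proved in
Section~\ref{s1}. It bounds a holomorphic solution in a complex domain by its
$L^1$-norm on the real domain. The idea is that near a suitable weighted maximum
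a very large holomorphic function looks like $c(t)e^{i\xi\cdot z}$. The leading
nonlinear term then looks like $e^{ip\xi\cdot z}$, and nothing in the equation
can balance it. This picture comes from the Wiman--Valiron theory \cite{Hay},
which was applied to entire solutions of PDE in \cite{FR}. We obtain it by
rescaling, as in Zalcman's lemma \cite{Zal} and in the derivation of universal
bounds from Liouville theorems \cite{PQS}. Unlike in \cite{FR}, our time is real
and our solutions are holomorphic only in a strip.

For \eqref{S} this argument fails, since the complexified nonlinearity vanishes
on exponentials. In Section~\ref{s22} we rescale $\log|u|$ together with the
complexified density. The limit solves the complex compressible Euler system,
for which we prove the Liouville theorems we need. Theorem~\ref{t02} is proved in
Section~\ref{s23}. Its real-variable ingredient is the multiplier which Wei and
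Yang \cite{WY} introduced to prove the decay conjectured by Lindblad and Tao
\cite{LT}. Other equations, and the problems we leave open, are discussed in
Section~\ref{s3}. The appendix states the facts on subharmonic functions which we
use.

\section{Local results: estimates for holomorphic solutions}\label{s1}

\subsection{Scalar polynomial equations}\label{s11}

A monomial $\p_z^{\alpha_1}u\cdots\p_z^{\alpha_j}u$, $j\ge0$, is said to have
degree $j$ and order $|\alpha_1|+\dots+|\alpha_j|$. Consider the equation
\begin{equation}\label{gen}
\p_t^mu+Q(u)+R(t,z,u)=0,\qquad m\ge1,\quad t\in\R,\ z\in\C^d .
\end{equation}
Here $Q$ is a linear combination, with constant complex coefficients, of
monomials of degree $p\ge2$ and order $\ell\ge0$. The term $R$ is a linear
combination of monomials from a fixed finite list. Each of them either has degree
$<p$ (and any order), or has degree $p$ and order $<\ell$. Their coefficients are
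functions of $(t,z)$, bounded by a constant $\Lambda$.

Define the polynomial $\hat Q$ by
$Q(e^{i\xi\cdot z})=\hat Q(\xi)e^{ip\xi\cdot z}$. We assume that
\begin{equation}\label{nd}
\hat Q(\xi)\ne0\qquad\text{for }\ \xi\in\R^d\setminus\{0\},
\end{equation}
and fix $\e\in(0,1]$ such that $\hat Q(\xi)\ne0$ if $|\RE\xi|=1$ and
$|\IM\xi|\le2\e$. If $\ell=0$, we take $\e=1$. Set
$$
\delta(t,x+iy)=1+t-\e^2|x|^2-|y|,\qquad K=\{(t,z):t\le0,\ \delta(t,z)>0\}.
$$
A solution is called \emph{holomorphic} if $\p_t^ju$, $j\le m$, are continuous in
$(t,z)$ and holomorphic in $z$. The equation need not be well posed.

\begin{theorem}\label{t1}
There is an integer $N$, depending only on $d,m,Q,\e,\Lambda$ and the list of
monomials, such that each holomorphic solution of \eqref{gen} in $K$ satisfies
$$
\delta^N|u|\le N^N(1+H)\ \text{ in }K,\qquad
H=\sup_{-1<t\le0}\ \int_{\{x\in\R^d:\,\delta(t,x)>0\}}|u(t,x)|\,dx .
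$$
\end{theorem}

\begin{proof}
Suppose that for each $N$ the estimate fails for some solution $u=u_N$, where the
coefficients of $R$ may depend on $N$. Choose $\eta=\eta_N>0$ so small that the
maximum of $(\delta-\eta)^N|u|$ over the compact set $K\cap\{\delta\ge\eta\}$
exceeds $N^N(1+H)$. Let it be attained at $(t_N,z_N)$, $z_N=x_N+iy_N$. Put
$$
\delta_N=\delta(t_N,z_N)-\eta,\quad \nu=N/\delta_N,\quad A=|u(t_N,z_N)|,\quad
\mu=(A^{p-1}\nu^\ell)^{1/m}.
$$
Then $\nu>N$ and $A>\nu^N(1+H)$. So, as $N\to\infty$,
\begin{equation}\label{sep}
\nu/\mu\to0,\qquad \nu^n(1+H)/A\to0\quad\text{for each fixed } n .
\end{equation}
For $s\le0$ and $\zeta\in\C^d$ let
$$
(t,z)=(t_N+s/\mu,\ z_N+\zeta/\nu),\qquad U_N(s,\zeta)=u(t,z)/A .
$$
Uniformly for $(s,\zeta)$ in compact sets we have
$\delta(t,z)-\eta=\delta_N\big(1-(g_N(\zeta)+o(1))/N\big)$, where
$$
g_N(\zeta)=2\e^2x_N\cdot\RE\zeta+|\nu y_N+\IM\zeta|-|\nu y_N| .
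$$
Since $\e|x_N|\le1$, we have $|g_N(\zeta)|\le3|\zeta|$. Hence $U_N$ is defined on
any given compact set for large $N$, and by the choice of $(t_N,z_N)$
\begin{equation}\label{UN}
|U_N(s,\zeta)|\le(1+o(1))e^{g_N(\zeta)},\qquad |U_N(0,0)|=1 .
\end{equation}
By the Cauchy estimates, the $\zeta$-derivatives of $U_N$ are locally bounded,
uniformly in $N$.

Divide \eqref{gen} by $A^p\nu^\ell$. A monomial of degree $j$ and order $n$
acquires the factor $A^{j-p}\nu^{n-\ell}$, which tends to zero for each monomial
of $R$. Therefore
$$
\p_s^mU_N+Q(U_N)\to0\qquad\text{locally uniformly}.
$$
Thus $\p_s^mU_N$ is locally bounded, and by interpolation so is $\p_sU_N$. A
subsequence converges locally uniformly on $(-\infty,0]\times\C^d$ to a continuous
function $V$. It is entire in $\zeta$, it solves $\p_s^mV+Q(V)=0$, and
$|V(0,0)|=1$. After passing to a further subsequence we are in one of two cases.

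\emph{Case 1: $\nu y_N\to y_*\in\R^d$.} The points $\zeta\in\R^d-i\nu y_N$
correspond to real $z$. For each $s\le0$ and each ball $B\subset\R^d$, by
\eqref{sep},
$$
\int_B|U_N(s,x'-i\nu y_N)|\,dx'\le\nu^dH/A\to0 .
$$
So $V(s,\cdot)$ vanishes on $\R^d-iy_*$, and hence everywhere. This contradicts
$|V(0,0)|=1$.

\emph{Case 2: $\nu|y_N|\to\infty$.} We may assume that $y_N/|y_N|\to\omega$ and
$2\e^2x_N\to\omega'$, where $|\omega|=1$ and $|\omega'|\le2\e$. By \eqref{UN},
$$
|V(s,\zeta)|\le e^{\omega'\cdot\RE\zeta+\omega\cdot\IM\zeta}
=|e^{i\xi\cdot\zeta}|,\qquad \xi=-\omega-i\omega'.
$$
Liouville's theorem gives $V=c(s)e^{i\xi\cdot\zeta}$. The equation for $V$ becomes
$$
c^{(m)}(s)+\hat Q(\xi)c(s)^pe^{i(p-1)\xi\cdot\zeta}=0\qquad
\text{for all }\zeta .
$$
As $\xi\ne0$ and $\hat Q(\xi)\ne0$, this forces $c\equiv0$, again a contradiction.
\end{proof}

\subsection{Wave equations}\label{s12}

In this subsection $f$ may be any real polynomial of degree $p\ge2$. We write
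$\vk=2/(p-1)$.

\begin{lemma}\label{l1}
Let $u$ be a $C^2$-solution of \eqref{W} on $J\times\R^d$, where $J$ is an
interval, and let $r(t)\ge\rho>0$ for all $t\in J$. Then the extension of $u$ is a
holomorphic solution on $J\times S_\rho$.
\end{lemma}

\begin{proof}
Take $t_0\in J$ and a convex open set $G\Subset S_\rho$ containing a real point
$x_0$. By the Cauchy--Kowalewski theorem and the compactness of $\bar G$, for some
$\tau>0$ there is a solution $v$, holomorphic in
$(t,z)\in\{|t-t_0|<\tau\}\times G$, with the same data at $t_0$ as $u$. By local
uniqueness of $C^2$-solutions, $v=u$ at the points of $J\times\R^d$ near
$(t_0,x_0)$. So $v(t,\cdot)$ is the extension of $u(t,\cdot)$ to $G$ for all
$t\in J$ near $t_0$.
\end{proof}

\begin{corollary}\label{c1}
There are $C$ and $N$, depending only on $d$ and $f$, with the following
property. Let $0<h\le\min(1,\rho)$, and let $u$ be a $C^2$-solution of \eqref{W}
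on $[t_0-h,t_0]\times\R^d$ with $r(t)\ge\rho$ for all these $t$. Then for
$x_0\in\R^d$ and $|y|<\rho$
\begin{equation}\label{har}
\Big(1-\frac{|y|}\rho\Big)^N|u(t_0,x_0+iy)|\le
C\Big(h^{-\vk}+\sup_{t_0-h\le t\le t_0}\rho^{-d}
\int_{|x-x_0|<\rho}|u(t,x)|\,dx\Big).
\end{equation}
\end{corollary}

\begin{proof}
The function $v(t,z)=h^\vk u(t_0+ht,x_0+\rho z)$ is a holomorphic solution in $K$
of
$$
v_{tt}-(h/\rho)^2\Delta v+h^{\vk p}f(h^{-\vk}v)=0 .
$$
This is an equation \eqref{gen} in which $Q$ is the leading term of $f$, and
$\Lambda$ does not depend on $h$ and $\rho$. Apply Theorem~\ref{t1} at the point
$(0,iy/\rho)$.
\end{proof}

\section{Global results}\label{s2}

\subsection{Wave equations on $\T^d$}\label{s21}

\begin{proof}[Proof of Theorem \ref{t01} for equation \eqref{W}]
Conservation of energy bounds $u(t)$ in $L^{p+1}(\T^d)$. Let
$0<\rho<\rho'<r_*$, and choose $t_1<T$ such that $r(t)\ge\rho'$ on $[t_1,T)$.
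Apply \eqref{har} with radius $\rho'$ and a fixed small $h$. It bounds $u$ on
$[t_1+h,T)$ in every strip narrower than $S_{\rho'}$. The equation and the Cauchy
estimates give the same for $u_{tt}$, and interpolation gives it for $u_t$. So all
Sobolev norms of $(u,u_t)$ are bounded on $[0,T)$, and $T=\infty$ by the local
existence theorem. This proves i).

If $r(t)=\infty$ on $[t_0-h,t_0]$ with $h\le1$, let $\rho\to\infty$ in
\eqref{har}. By periodicity the right-hand side stays bounded. So $u(t_0,\cdot)$
is a bounded entire function, that is, a constant. This holds for $t_0$ in an
interval, and ii) follows by uniqueness for the Cauchy problem.
\end{proof}

The proof is quantitative. If $\rho\le\min(1,t)$ and $r\ge\rho$ on $[t-\rho,t]$,
then \eqref{har} and H\"older's inequality give
$$
\sup_{S_{\rho/2}}|u(t,\cdot)|\le C\big(\rho^{-\vk}+\rho^{-d/(p+1)}\big),
$$
where $C$ depends on the solution only through its energy.

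\subsection{NLS equations on $\T^d$}\label{s22}

Let $u\not\equiv0$ solve \eqref{S}, and let $0<\rho<r_*$. After a shift of time,
$r(t)>\rho$ on $[0,T)$. The equation is locally well posed, in both directions of
time, in the Banach algebras with norms
$\sum_\xi e^{\rho'|\xi|}|\hat u(\xi)|$. Using $\rho<\rho'<r(t)$ near each time
$t$, we see that $u$ is $C^1$ in $t$ and holomorphic in $z$ near
$[0,T)\times\bar S_\rho$. Put
$$
v(t,z)=\overline{u(t,\bar z)},\qquad w=uv,\qquad \delta=\rho-|y| .
$$
By analytic continuation
\begin{equation}\label{uv}
iu_t+\Delta u=\sigma w^ku,\qquad w_t=i\dv(v\nabla u-u\nabla v).
\end{equation}
In this subsection $\nabla$, $\dv$ and $\Delta$ are formed with the complex
derivatives $\p/\p z_l$ (later $\p/\p\zeta_l$), also when they act on
non-holomorphic functions. The product $P\cdot P$ is bilinear, and $\Delta_\R$ is
the Laplacian of $\C^d=\R^{2d}$. For $N\ge2$ set
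$$
M_N=\max\big\{\delta^N|w|^{k/2},\ N\delta^{N-1}\log^+|u|,\
N\delta^{N-1}\log^+|v|\big\}.
$$

\begin{proposition}\label{p21}
For some $N$ the function $M_N$ is bounded on $[0,T)\times S_\rho$.
\end{proposition}

This bounds $u$ in all narrower strips, and so in all Sobolev spaces. Since
$\rho<r_*$ is arbitrary, Theorem~\ref{t01} for equation \eqref{S} follows.

\begin{proof}
Suppose that all $M_N$ are unbounded.

\emph{Step 1: rescaling.} Call $(t,z)$ a record point for $M_N$ if
$t\ge\min(1,T/2)$ and $M_N(t,z)$ is the maximum of $M_N$ over
$[0,t]\times\bar S_\rho$. Each $M_N$ takes arbitrarily large values at record
points. So there are integers $N=N_j$ and record points $(t_j,z_j)$ for $M_{N_j}$,
with $z_j=x_j+iy_j$ and $x_j$ bounded, such that one of the following holds:

\smallskip
(a) $N$ is fixed, $|y_j|\le\rho/2$ and $M_N(t_j,z_j)\to\infty$;

(b) $N\to\infty$, $|y_j|>\rho/2$ and $M_N(t_j,z_j)\ge N^N$.
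\smallskip

\noindent Put
$$
\delta_j=\rho-|y_j|,\qquad \nu=N/\delta_j,\qquad
A=\delta_j^{-N}M_N(t_j,z_j),\qquad \hbar=\nu/A .
$$
In case (a) $\nu$ is bounded above and below, and $A\to\infty$. In case (b)
$\nu\to\infty$ and $A\ge\nu^N$. In both cases
\begin{equation}\label{sep2}
N\le\log A\ \text{ for large }j,\qquad \nu^n/A\to0\ \text{ for each fixed }n .
\end{equation}
Let $U_j$, $V_j$, $W_j$ be the functions $u$, $v$, $A^{-2/k}w$, written in the
variables $s\le0$ and $\zeta$, where
$$
t=t_j+s/(A\nu),\qquad z=z_j+\zeta/\nu .
$$
Let $\vp_j=\hbar\log|U_j|$ and $\psi_j=\hbar\log|V_j|$. Equations \eqref{uv}
become
\begin{equation}\label{resc}
i\hbar\,\p_sU_j+\hbar^2\Delta U_j=\sigma W_j^kU_j,\qquad \p_sW_j=i\dv J_j ,
\end{equation}
where
$$
J_j=\hbar A^{-2/k}(V_j\nabla U_j-U_j\nabla V_j)=2W_j\nabla(\vp_j-\psi_j).
$$
By the definition of a record point,
\begin{equation}\label{bds}
\begin{gathered}
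|W_j|^{k/2}\le(\delta_j/\delta)^N,\qquad
\vp_j,\ \psi_j\le(\delta_j/\delta)^{N-1},\\
\max\{|W_j|^{k/2},\vp_j,\psi_j\}(0,0)=1 .
\end{gathered}
\end{equation}
From now on we pass to subsequences freely. In case (a) let $z_j\to z_*$,
$\nu\to\nu_*$ and $\Omega=\nu_*(S_\rho-z_*)$. In case (b) let
$y_j/|y_j|\to\omega$ and $\Omega=\C^d$. Then
$\delta/\delta_j=1-(\omega\cdot\IM\zeta+o(1))/N$, so both bounds in \eqref{bds}
converge to $e^{\omega\cdot\IM\zeta}$. In either case, on each compact subset of
$(-\infty,0]\times\Omega$ the functions $|W_j|,\vp_j,\psi_j$ are defined and
uniformly bounded above for large $j$.

\emph{Step 2: $\vp_j+\psi_j\to0$ in $L^1_\loc(\Omega)$, uniformly in $s$.}
A compact set $B\subset\Omega$ corresponds to a subset of the strip
$G_j=\{\delta\ge\theta\delta_j\}$, for some $\theta\in(0,1/2]$ and all large $j$.
Note that $G_j\supset\bar S_{\rho/2}$. By \eqref{bds} and \eqref{sep2},
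$$
\log|w|\le L:=C\log A\qquad\text{on }\ [0,t_j]\times G_j .
$$
Fix $t\le t_j$, and let $I(y)$ be the mean value of $\log|w(t,x+iy)|$ over
$x\in\T^d$. This function is convex, as $\log|w|$ is plurisubharmonic. It is
even, as $w(t,\bar z)=\overline{w(t,z)}$.

On the real torus $w=|u|^2$ has a positive mean value, independent of $t$. So for
large $j$ the subharmonic function $L^{-1}\log|w|$, which is at most $1$ in
$S_{\rho/2}$, is at least $-1$ at some real point. By Theorem~\ref{tA} its
$L^1$-norm on $\T^d\times\{|y|\le\rho/4\}$ is bounded independently of $t$ and
$j$. Thus $I(y')\ge-CL$ for some $|y'|\le\rho/4$, and for all $y$
$$
I(y)\ge I(0)\ge2I(y')-I(2y')\ge-C'L .
$$
So the mean value of $\big|\log|w|\big|$ over each torus $\T^d+iy\subset G_j$ is
at most $2L-I(y)\le C''L$. By \eqref{sep2},
$$
\int_B|\vp_j+\psi_j|=\hbar\int_B\big|\log|w|\big|\le C\hbar\nu^d\log A\to0 .
$$

It follows that $\vp_j(s,\cdot)$ and $\psi_j(s,\cdot)$ are bounded in $L^1_\loc$
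uniformly in $s$. By Theorem~\ref{tA}, so are their gradients. If $\vp$ is an
$L^1_\loc$-limit point of the sequence $\vp_j(s,\cdot)$, then both $\vp$ and
$-\vp$ are limits of plurisubharmonic functions. Hence \emph{all such limit points
are pluriharmonic}.

\emph{Step 3: two identities.} The zeros of $U_j$ prevent us from passing to the
limit in the equation for $\vp_j$, so we work with $e^{\vp_j}$. Put
$$
F_j=e^{\vp_j}=|U_j|^\hbar,\qquad P_j=2\nabla\vp_j=\hbar\nabla U_j/U_j .
$$
We claim that $F_j|P_j|^2$ is locally integrable and that, in the sense of
distributions,
\begin{align}
\Delta_\R F_j&=F_j|P_j|^2,\label{id1}\\
\p_sF_j&=\IM\big(\sigma W_j^kF_j-(1-\tfrac\hbar2)F_j\,P_j\cdot P_j
-2\hbar\,\Delta F_j\big).\label{id2}
\end{align}
To see this, drop the index $j$. Let $\lambda=\hbar/2<1$ and $D=|U|^2+\eta$ with
$\eta>0$. Direct differentiation and \eqref{resc} give
\begin{align*}
\Delta_\R D^\lambda&=4\lambda D^{\lambda-2}(\lambda|U|^2+\eta)|\nabla U|^2,\\
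\p_sD^\lambda&=\IM\big(\sigma W^kD^{\lambda-1}|U|^2
-(1-\lambda)\hbar^2D^{\lambda-2}\bar U^2\,\nabla U\cdot\nabla U
-2\hbar\,\Delta D^\lambda\big).
\end{align*}
Test the first identity with a non-negative function and let $\eta\to0$. By
Fatou's lemma $|U|^{2\lambda-2}|\nabla U|^2$ is locally integrable in $\zeta$,
locally uniformly in $s$. A multiple of this function dominates the two terms
which are quadratic in $\nabla U$. So \eqref{id1} and \eqref{id2} follow by
dominated convergence.

\emph{Step 4: the limiting system.} The fields $J_j$ are holomorphic and bounded
in $L^1_\loc$, so they are locally bounded, uniformly in $s$. By \eqref{resc} the
functions $W_j$ are equicontinuous, and we may assume that $W_j\to W$ locally
uniformly.

The functions $F_j$ are locally bounded. So by \eqref{id1} $F_j|P_j|^2$ is bounded
in $L^1_\loc$, uniformly in $s$. By \eqref{id2}, for each test function $\chi$ the
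functions $s\mapsto\int\chi F_j$ are uniformly Lipschitz. We may therefore assume
that $F_j(s,\cdot)$ converges as a distribution for every $s\le0$. Then the
sequence $\vp_j(s,\cdot)$ has only one limit point $\vp(s,\cdot)$, and for every
$s$
$$
\vp_j\to\vp,\quad \psi_j\to-\vp,\quad F_j\to F:=e^\vp,\quad
P_j\to P:=2\nabla\vp\qquad\text{in }L^1_\loc(\Omega).
$$
As $\vp$ is pluriharmonic, $P$ is holomorphic and its Jacobian matrix is
symmetric. Also $\Delta_\R F=F|P|^2$, so by \eqref{id1}
$$
\int\chi F_j|P_j|^2=\int F_j\,\Delta_\R\chi\ \to\
\int F\,\Delta_\R\chi=\int\chi F|P|^2 .
$$
Together with convergence in measure, this implies that
$F_j^{1/2}P_j\to F^{1/2}P$ strongly in $L^2_\loc$.

Integrate \eqref{id2} and the second equation \eqref{resc} in $s$ and pass to the
limit. We get $\p_s\vp=\IM(\sigma W^k-P\cdot P)$, and then
\begin{equation}\label{eul}
\p_sP=i\nabla(P\cdot P-\sigma W^k),\qquad \p_sW=2i\dv(WP),\qquad s\le0 .
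\end{equation}
Here $\vp$ and $W$ are locally bounded and harmonic in $\zeta$. So these equations
hold classically and may be differentiated in $\zeta$. By \eqref{bds} and the last
assertion of Theorem~\ref{tA}, the limit is nontrivial:
\begin{equation}\label{nontr}
\max\{|W|^{k/2},|\vp|\}(0,0)\ge1 .
\end{equation}

\emph{Step 5: case {\rm(b)}.} Let $E=e^{-i\omega\cdot\zeta}$. By \eqref{bds},
$|W|^{k/2}\le|E|$ and $|\vp|\le|E|$ in $\C^d$. The gradient estimate for harmonic
functions gives $|P|\le C|E|$. By Liouville's theorem and the symmetry of the
Jacobian matrix of $P$,
$$
W=b(s)E^{2/k},\qquad P=c(s)\,\omega E ,
$$
where $E^{2/k}=e^{-2i\omega\cdot\zeta/k}$. Now \eqref{eul} reads
$$
c'E=2(c^2-\sigma b^k)E^2,\qquad b'E^{2/k}=2(1+2/k)\,bc\,E^{1+2/k}.
$$
Hence $c^2=\sigma b^k$ and $bc=0$, that is, $b=c=0$. So $\vp$ is constant in
$\zeta$, and it vanishes since $\inf|E|=0$. This contradicts \eqref{nontr}.

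\emph{Step 6: case {\rm(a)}.} Now the limits are periodic functions of
$z=z_*+\zeta/\nu_*$. On the real torus $A^{-2/k}w$ is non-negative and its mean
value tends to zero. So $W\equiv0$. Since $|v(t,z)|=|u(t,\bar z)|$, the function
$\vp$ is odd in $y$, and vanishes for real $z$. Therefore $P=iX$ for real $z$,
where $X$ is a real periodic vector field with symmetric Jacobian matrix. By
\eqref{eul} it solves the Burgers equation
$$
\p_sX+2(X\cdot\nabla)X=0\qquad\text{for all }s\le0 .
$$
Along a characteristic the Jacobian matrix of $X$ equals $M(1+2sM)^{-1}$, where
$M$ is its value at $s=0$. It is finite for all $s\le0$, so $M\le0$. But the trace
of $M$ has zero mean value over the torus. Hence $M=0$, and $X(0,\cdot)$ is
constant. Thus $\vp=-\xi_0\cdot y$ at $s=0$, with some $\xi_0\in\R^d$, and
$\xi_0\ne0$ by \eqref{nontr}.

By Theorem~\ref{tA},
$|u(t_j,x+iy)|\le\exp\big((-\xi_0\cdot y+o(1))/\hbar\big)$ uniformly for
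$|y|\le\rho/2$. Shifting the torus of integration in the formula for the Fourier
coefficients, we find that
$$
|\hat u(t_j,\xi)|\le
\exp\Big(-\frac\rho2\Big|\xi-\frac{\xi_0}\hbar\Big|+\frac{o(1)}\hbar\Big)
$$
uniformly in $\xi$. So the modes with $|\hbar\xi-\xi_0|>|\xi_0|/2$ contribute
$o(1)$ to $\sum(1+|\xi|)|\hat u|^2$. For all other modes
$\xi_0\cdot\xi\ge|\xi_0|^2/(2\hbar)$. Since $\sum|\hat u|^2$ is a positive
constant, it follows that
$$
\sum_\xi(\xi_0\cdot\xi)\,|\hat u(t_j,\xi)|^2\to\infty .
$$
This contradicts the conservation of momentum.
\end{proof}

\subsection{The wave equation on the line}\label{s23}

Let $u$ be as in Theorem~\ref{t02}. Put $q=(p+1)/2$, so that
$2\gamma=q^{-1}-q^{-2}$. The solution is bounded, since
$|u|^{q+1}\le C\int|u|^q|u_x|\,dx$ is controlled by the energy. We first show that
near the light cone $u$ is much smaller than $u_x$. The multiplier in the proof
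and the relation \eqref{ab} are those of \cite{WY}. We give the whole computation,
since we need the estimate on the lines $t={\rm const}$.

\begin{lemma}\label{l2}
There are numbers $\eta\in(0,q^{-1})$, arbitrarily close to $q^{-2}$, with the
following property. For each large $t$ there is an interval $I$ with
$1\le|I|\le t$ such that
$$
\int_Iu_x^2(t,x)\,dx\ge c,\qquad \int_{I+[-1,1]}u^2(t,x)\,dx\le Ct^{\eta-1/q}.
$$
The constants $c,C>0$ do not depend on $t$.
\end{lemma}

\begin{proof}
Choose $R$ such that at $t=0$ the segment $[-R,R]$ carries an energy $E_0>0$. Use
the coordinates $a=t-x+R+2$, $b=t+x+R+2$, and write $F=u^{p+1}/(p+1)$. The
equation becomes $4u_{ab}+u^p=0$. The energy density is $e=u_a^2+u_b^2+F$, and
\begin{equation}\label{cons}
\p_b(2u_a^2)+\p_aF=0,\quad \p_a(2u_b^2)+\p_bF=0,\quad
qF=2u_au_b-\p_a\p_b(u^2).
\end{equation}
The first two relations give
$$
\p_b\big(2(2-a)u_a^2+bF\big)+\p_a\big(2bu_b^2+(2-a)F\big)=0 .
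$$
Integrate this over the triangles bounded by the lines $t=0$, $a=1$ and
$b={\rm const}$, on the side $a\le1$. There both expressions in brackets are
non-negative. Using the assumption on the data, and then the symmetry
$x\mapsto-x$, we obtain
\begin{equation}\label{flux}
\int_0^\infty(bu_b^2+F)\big|_{a=1}\,dt+
\int_0^\infty(au_a^2+F)\big|_{b=1}\,dt<\infty .
\end{equation}

Take a small $\alpha\in(0,1/2)$, and define $\beta\in(0,1)$ and $\eta$ by
\begin{equation}\label{ab}
(1-\alpha)(1-\beta)=\alpha\beta/q^2,\qquad \eta=(1-\beta)/\alpha .
\end{equation}
Then $\eta\to q^{-2}$ as $\alpha\to0$. Let $\psi=a^\alpha b^\beta$ and
$\chi=\psi_{ab}$. By \eqref{cons},
\begin{multline}\label{mult}
\p_b(2\psi_bu_a^2+\psi_aF)+\p_a(2\psi_au_b^2+\psi_bF)\\
=2\Big(\psi_{bb}u_a^2+\psi_{aa}u_b^2+\frac2q\chi u_au_b\Big)
-\frac2q\chi\,\p_a\p_b(u^2).
\end{multline}
The quadratic form in brackets is non-positive, since $\psi_{aa},\psi_{bb}<0$ and
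$\psi_{aa}\psi_{bb}=\chi^2/q^2$.

We integrate \eqref{mult} over the trapezoid $\{a,b\ge1,\ 0\le t\le t'\}$. The
integral of the last term is bounded uniformly in $t'$. Indeed, with $g=u^2$,
$$
\chi g_{ab}=\chi_{ab}\,g+\tfrac12\p_a(\chi g_b-\chi_bg)
+\tfrac12\p_b(\chi g_a-\chi_ag).
$$
Here $g$ is bounded, and $|\chi_{ab}|\le a^{\alpha-2}b^{\beta-2}$ is integrable.
The side $a=1$ contributes a multiple of
$\int(\chi g_b-\chi_bg)\,db=[\chi g]-2\int\chi_bg\,db$. This is bounded since
$\chi\le1$ and $|\chi_b|\le b^{\beta-2}$. The side $b=1$ is similar. Each
horizontal side contributes a multiple of $\int(2\chi uu_t-\chi_tg)\,dx$. This is
bounded since $\chi\le a^{\alpha-1}$ is bounded in $L^2(dx)$, and
$|\chi_t|\le a^{\alpha-2}+b^{\beta-2}$ is bounded in $L^1(dx)$.

The flux of the left-hand side of \eqref{mult} through the lateral sides is
bounded by \eqref{flux}. We conclude that for all $t\ge0$
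\begin{equation}\label{wy}
\int_{|x|\le t+R+1}\Big(a^\alpha b^{\beta-1}(u_a^2+F)
+a^{\alpha-1}b^\beta(u_b^2+F)\Big)dx\le C .
\end{equation}
The same estimate holds for the reflected solution $u(t,-x)$.

The energy in the segment $|x|\le t+R$ does not decrease with $t$. So for a given
large $t$ we may assume, after a reflection, that the segment $[0,t+R]$ carries
an energy $\ge E_0/2$. For $0\le x\le t+R+1$ we have $a\le b$ and $t\le b\le3t$.
So \eqref{wy} gives
$$
\int_0^{t+R}(a/t^\eta)^\alpha e\,dx\le C .
$$
Hence, if $L$ is a large constant, the interval $I=\{x:2\le a\le Lt^\eta\}$
carries an energy $\ge E_0/4$. On $I'=I+[-1,1]$ we have
$a^{\alpha-1}b^\beta\ge ct^{1-\eta}$. Using \eqref{wy} again, we get
$$
\int_{I'}(u_b^2+F)\,dx\le Ct^{\eta-1}\to0 .
$$
As $u_x=u_b-u_a$, this implies $\int_Iu_x^2\,dx\ge E_0/4-o(1)$. Finally, by
H\"older's inequality
$$
\int_{I'}u^2\,dx\le C|I'|^{1-1/q}\,t^{(\eta-1)/q}\le Ct^{\eta-1/q}. \qedhere
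$$
\end{proof}

The next lemma is a standard inequality of Bernstein type.

\begin{lemma}\label{l3}
If $g$ is holomorphic and $|g|\le M$ in the disc $|z|<4$, then for each integer
$n\ge1$
$$
\int_{-1/2}^{1/2}|g'|^2dx\le Cn^2\Big(\int_{-1}^1|g|^2dx+4^{-n}M^2\Big).
$$
\end{lemma}

\begin{proof}
Let $g_n$ be the Taylor polynomial of $g$ of degree $n$. Then
$|g-g_n|+|g'-g_n'|\le C2^{-n}M$ on $[-1,1]$. Expansion in Legendre polynomials
gives $\int_{-1}^1(1-x^2)|g_n'|^2dx\le n(n+1)\int_{-1}^1|g_n|^2dx$. The lemma
follows from these two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t02}]
i) We may assume that $\e<\gamma$. Take $\eta<q^{-2}+\e$ as in Lemma~\ref{l2}.
Suppose that $r\ge\rho:=t^{-\gamma+\e}$ on $[t-1,t]$. Since $u$ is bounded on the
real line, Corollary~\ref{c1} with $h=\rho$ shows that
$$
|u(t,z)|\le C\rho^{-\vk}\le Ct\qquad\text{for } z\in S_{\rho/2}.
$$
Cover $I$ by intervals of length $\rho/8$ with centres in $I$ and with bounded
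overlap. Apply Lemma~\ref{l3} to each of them, after a dilation, and sum up. By
Lemma~\ref{l2},
$$
c\le\int_Iu_x^2\,dx\le Cn^2\rho^{-2}\big(t^{\eta-1/q}+4^{-n}t^3\big).
$$
For $n=\lceil4\log t\rceil$ the right-hand side is $O(t^{-\e}\log^2t)$. This is
impossible if $t$ is large.

ii) We use the method of majorants. Fix $T\ge1$, and put
$$
Y(\theta)=\sum_{n\ge0}\frac{(\theta/T)^n}{n!}\sup_{[0,T]\times\R}|\p_x^nu| .
$$
Integrate the equations $(\p_t\mp\p_x)(u_t\pm u_x)=-u^p$ along the
characteristics. For some $C,\rho_0>0$, determined by the data, we get
\begin{equation}\label{maj}
\max\big\{\sup|\p_x^{n+1}u|,\ \sup|\p_x^nu_t|\big\}
\le Cn!\,\rho_0^{-n}+T\sup|\p_x^n(u^p)|,
\end{equation}
with suprema over $[0,T]\times\R$. So the coefficients of $Y$ are finite, and the
formal series $Y'$ is majorised by $C(1-\theta/\rho_0)^{-1}+Y^p$. Moreover,
$Y(0)$ is bounded independently of $T$. Comparing with the corresponding ordinary
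differential equation, we see that $Y$ converges for $|\theta|<c$, where
$c\in(0,\rho_0)$ does not depend on $T$. Together with \eqref{maj} this gives
$r(t)\ge c/T$ for $t\le T$.
\end{proof}

\section{Related results}\label{s3}

\subsection{Other quasilinear equations}\label{s31}

Dilations of $t$ and $z$ preserve the form of equation \eqref{gen} and
condition \eqref{nd}. So Theorem~\ref{t1} has the following consequence.

\begin{corollary}\label{c31}
Assume \eqref{nd}. Let $u$ be a periodic holomorphic solution of \eqref{gen} on
$[0,T)\times S_\rho$, $T\le\infty$, which is bounded in $L^1(\T^d)$. Then $u$ is
bounded on $[0,T)\times S_{\rho'}$ for each $\rho'<\rho$.
\end{corollary}

It applies to the generalised KdV equations $u_t+u_{xxx}\pm(u^p)_x=0$, where the
$L^1$-bound follows from the conservation of $\int u^2dx$. It also applies to the
Burgers, Kuramoto--Sivashinsky and Cahn--Hilliard equations, to polynomial heat
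equations, and to the quasilinear wave equation
$$
u_{tt}=\dv\big((1+\nabla u\cdot\nabla u)\nabla u\big),
$$
for which $\hat Q(\xi)=-3(\xi\cdot\xi)^2$.

\subsection{Wave equations on $\R^2$ and $\R^3$}\label{s32}

The translation argument of \cite{KN}, run in Strichartz spaces on the whole
half-line of time, shows that Theorem~\ref{t02} has no analogue for the following
scattering equations.

\begin{proposition}\label{p32}
Let $f(u)=u^p$, where $d=2$ and $p\ge5$ is odd, or $d=3$ and $p\in\{3,5\}$. Let
the real initial data $u_0,u_1$ be holomorphic in a strip and decay there faster
than any power of $|z|$. Then $\inf_{t\ge0}r(t)>0$.
\end{proposition}

\begin{proof}
Put $a=2(d+1)/(d-1)$ and $b=(d+1)(p-1)/2\ge a$, and let $a'$ be the exponent
conjugate to $a$. Lebesgue norms are taken over $\R_+\times\R^d$. It is classical
that the solution is global and smooth, and that $u\in L^b$. For $d=3$, $p=5$ see
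\cite{BG}. In the other cases the conformal estimate
$\int u^{p+1}dx\le C(1+t)^{-2}$ holds \cite{GV}. This suffices if $d=3$, $p=3$,
and for $d=2$ one uses in addition the inequality
$\int|u|^bdx\le C\|\nabla u\|_{L^2_x}^{b-p-1}\int u^{p+1}dx$.

Let $Y_n$ be the space of complex triples whose $x$-derivatives of order $\le n$
belong to $\dot H^{1/2}\times\dot H^{-1/2}\times L^{a'}$. Let $Z_n$ be the space
of solutions $w$ of the linear Cauchy problem with $(w(0),w_t(0),\Box w)\in Y_n$,
normed by this triple. By Strichartz's inequality \cite{Str}, the $x$-derivatives
of order $\le n$ of $w\in Z_n$ lie in $L^a\cap L^\infty_t\dot H^{1/2}$, and those
of $w_t$ lie in $L^\infty_t\dot H^{-1/2}$. So the derivatives of $w$ of order
$\le n-2$ lie in $L^\infty\cap L^b$, and $w_t\in L^\infty$ if $n\ge3$. By the
H\"older and Gagliardo--Nirenberg inequalities, on any interval of time
$$
\|\nabla^j(w^p)\|_{a'}\le C_j\|w\|_b^{p-1}\|\nabla^jw\|_a .
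$$
Thus $\Phi(w)=(w(0),w_t(0),\Box w+w^p)$ is a holomorphic map $Z_3\to Y_3$.

Splitting $\R_+$ into finitely many intervals on which $\|u\|_b$ is small, we see
that $u\in Z_n$ for all $n$. Now split it into intervals on which the norms
$\|\nabla^ju\|_b$, $j\le3$, are small. On each of them the linearised equation is
solved by a Neumann series. So $d\Phi(u):Z_3\to Y_3$ is an isomorphism. By the
inverse function theorem,
$$
w_\theta=\Phi^{-1}\big(u_0(\cdot+\theta),u_1(\cdot+\theta),0\big)\in Z_3
$$
is defined and holomorphic for $\theta$ in a ball of $\C^d$ centred at $0$. For
small real $\theta$ it equals $u(t,x+\theta)$. So the Taylor series of $u$ and
$u_t$ in $x$ converge in a ball whose radius does not depend on $(t,x)$.
\end{proof}

\subsection{Open problems}\label{s33}

We have not treated the Euler and Navier--Stokes equations. Their nonlinearity
vanishes on divergence-free exponentials, and shear flows show that
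Theorem~\ref{t1} has no direct analogue for them. Theorem~\ref{t01} concerns the
lower limit of $r(t)$ and does not assert that the limit exists. It also does not
decide whether a global analytic solution on a torus can have $r_*=0$. We do not
know the exact rate in Theorem~\ref{t02}, nor what happens for the cubic wave
equation on $\R^2$.

\section{Appendix: sequences of subharmonic functions}\label{sA}

The following facts are proved in \cite{Hor}, Section~3.2. The last of them is
Hartogs' lemma.

\begin{theorem}\label{tA}
Let $g_j\not\equiv-\infty$ be subharmonic functions in a connected open set
$\Omega\subset\R^n$, uniformly bounded above on compact sets.

i) Either $g_j\to-\infty$ locally uniformly, or a subsequence converges in
$L^1_\loc(\Omega)$ to a subharmonic function.

ii) If $g_j\to g$ in $L^1_\loc(\Omega)$, then the first derivatives of $g_j$
converge in $L^1_\loc(\Omega)$ to those of $g$. If moreover $g$ is continuous,
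then
$$
\limsup_{j\to\infty}\ \sup_B\,(g_j-g)\le0
$$
for each compact set $B\subset\Omega$.
\end{theorem}

\end{document}
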